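# A short proof that nonsingular Bernoulli actions are solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa, Isono and Kanda proved that a nonsingular Bernoulli action is solid if the group is exact, the base has two points, and each group element changes only finitely many marginals. We give a short probabilistic proof, using resampling of coordinates and Parseval's identity. It needs none of these three assumptions, and so also answers a question recorded by Vaes and Verjans.

## 1. Introduction

Let a countable group $G$ act on a countable set $I$, and let $(\mu_i)_{i\in I}$ be probability measures on a standard Borel space $K$. Put
$$(X,\mu)=\prod_{i\in I}(K,\mu_i),\qquad (gx)_i=x_{g^{-1}i}.$$
Throughout, we assume that $\mu$ has no atoms and that the action is nonsingular. Let $\mathcal R$ be its orbit equivalence relation. Equivalence relations are considered up to null sets.

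The action is **solid** if every subequivalence relation $\mathcal S\subset\mathcal R$ admits a partition of $X$ into $\mathcal S$-invariant sets $X_0,X_1,\dots$ such that $\mathcal S|_{X_0}$ is hyperfinite and $\mathcal S|_{X_n}$ is strongly ergodic for $n\ge1$. An ergodic relation on $Y$ is *strongly ergodic* if, whenever sets $A_n\subset Y$ satisfy $\mu(A_n\triangle\gamma A_n)\to0$ for all $\gamma$ in its full group, we have $\mu(A_n)\mu(Y\setminus A_n)\to0$.

### Previous results

For measure preserving Bernoulli actions, solidity is due to Ozawa [Oz] for exact groups. Chifan and Ioana [CI] proved it for all groups, allowing amenable stabilizers on $I$.

The first nonsingular result is the main theorem of Hasegawa, Isono and Kanda [HIK, Theorem A and its generalization in §4.3]. It gives solidity of essentially free actions under the following assumptions:

- $K=\{0,1\}$;
- $G$ is exact, and $G\curvearrowright I$ has finite stabilizers and finitely many orbits;
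- for each $g\in G$, one has $\mu_{gi}=\mu_i$ for all but finitely many $i$.

They also deduce that the crossed product is solid when $G$ is bi-exact. Their proof embeds $L^\infty(X)$ in an Araki–Woods factor and builds an amenable boundary on a Fock space. It then establishes condition (AO) through Wick formula computations, and returns to equivalence relations through ultraproducts. I know of no other proof of their theorem.

Vaes and Verjans [VV, Theorem C] used deformation/rigidity theory to prove solidity for a particular family of nonsingular Bernoulli actions of groups $\mathbb Z*\Lambda$, with arbitrary base. They record as open whether all nonsingular Bernoulli actions are solid, and whether their crossed products are solid for all bi-exact groups.

### The result

Call a Borel map *diffuse* if all its fibres are null. For a Borel map $\pi$ on $X$, put
$$\mathcal R_\pi=\{(x,x')\in\mathcal R:\pi(x)=\pi(x')\}.$$

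**Theorem.** *Suppose that the stabilizers of $G\curvearrowright I$ are amenable.*

*(a) For every diffuse $\pi\colon X\to\mathbb R$, the relation $\mathcal R_\pi$ is hyperfinite.*

*(b) The action $G\curvearrowright(X,\mu)$ is solid.*

Section 2 is a complete proof for countable $K$ and finite stabilizers. This already contains the solidity theorem of [HIK], and it uses no operator algebras. Section 3 gives the changes needed for the general case. Section 4 derives the statements about crossed products. We neither use nor reprove the auxiliary results of [HIK] on condition (AO) and Araki–Woods factors.

The idea is to take two independent points $x,y\in X$ and copy a sparse random set $S$ of coordinates from $y$ into $x$. We do Fourier analysis in the variable $S$ alone. The law of $S$ is $G$-invariant even when $\mu$ is not, so this analysis is exactly equivariant. The Radon–Nikodym derivative appears only when we integrate out $y$. It is harmless there, because it depends approximately on finitely many coordinates, and $S$ usually misses them.

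Several ingredients have precedents. Perturbing inside a doubled space comes from Popa's spectral gap argument [Po], which is also used in [CI]. Lemma 1 plays the role that a theorem of Ioana [Io] plays in [CI]. The map $W$ below picks a point of the spectral sample from the theory of noise sensitivity [BKS]; related maps occur in [Oz, KT, HIK]. In the measure preserving case, the reduction of (b) to (a) is in [CI, Proposition 6]. Our proof of it follows an idea of Jones and Schmidt [JS].

### Classical facts used

Besides basic probability, the proof of the Theorem uses three facts about a nonsingular countable Borel equivalence relation. All can be found in [KM].

1. (Feldman–Moore.) It is the orbit relation of a countable group of Borel automorphisms.
2. (Connes–Feldman–Weiss [CFW].) It is hyperfinite if there are probability measures $\lambda_n^x$ on the class of $x$, Borel in $x$, such that $\|\lambda_n^x-\lambda_n^{x'}\|_1\to0$ for almost every $x$ and every $x'$ equivalent to $x$.
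3. (Dye, Krieger.) It is hyperfinite if it is the union of an increasing sequence of hyperfinite relations.

## 2. The proof for a countable base and finite stabilizers

Fix a diffuse $\pi\colon X\to\mathbb R$ and put
$$E_g=\{x\in X:\pi(gx)=\pi(x)\}.$$
For $J\subset I$, write $x_J=(x_i)_{i\in J}$ and $\mu_J=\prod_{i\in J}\mu_i$. For $x,y\in X$ and $S\subset I$, let $[x,y]_S\in X$ agree with $y$ on $S$ and with $x$ off $S$.

Let $0<\varepsilon<1$, and let $\nu$ be the law of the random subset of $I$ that contains each point independently with probability $\varepsilon$. Take independent $x,y\sim\mu$ and $S,S'\sim\nu$, and set
$$z=[x,y]_S,\qquad z'=[x,y]_{S'}.$$
Both $z$ and $z'$ have law $\mu$. For every Borel set $E\subset X$,
$$\mathbb P(x\in E,\ z\notin E)\longrightarrow0\quad\text{as }\varepsilon\to0.\tag{1}$$
Indeed, if $E'$ depends only on a finite set $F$ of coordinates, this probability is at most $2\mu(E\triangle E')+\varepsilon|F|$.

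### Step 1. Resampling changes the value of $\pi$

**Lemma 1.** *For every $\varepsilon$, the event $B=\{\pi(z)=\pi(z')\}$ has probability zero.*

*Proof.* Put $\delta=2\varepsilon(1-\varepsilon)$. The pairs $(z_i,z_i')$ are independent. Each consists of two independent samples of $\mu_i$ with probability $\delta$, and of one repeated sample otherwise. Hence, for $J\subset I$ and real $u,v\in L^2(\mu_J)$,
$$\mathbb E\,u(z_J)v(z'_J)=\langle Qu,v\rangle,\qquad Q=\bigotimes_{i\in J}\big(P_i+(1-\delta)(1-P_i)\big),$$
where $P_i$ projects $L^2(\mu_i)$ onto the constants. On functions of mean zero, $Q$ has norm at most $1-\delta$.

Let $F\subset I$ be finite, and condition on a value $(z_F,z_F')=(a,b)$ of positive probability. Since $\mu_F(\{a\})>0$, the function $\pi(a,\cdot)$ is diffuse for $\mu_{F^c}$. Cutting at a median, choose $\phi\colon\mathbb R\to\{\pm1\}$ so that $u=\phi\circ\pi(a,\cdot)$ has mean zero. Put $v=\phi\circ\pi(b,\cdot)$.

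The product $u(z_{F^c})v(z'_{F^c})$ equals $1$ on $B$ and is always at least $-1$. Therefore
$$2\,\mathbb P(B\mid z_F,z'_F)-1\le1-\delta.$$
Letting $F$ increase to $I$, martingale convergence gives $1_B\le1-\delta/2$ almost surely. ∎

For a Borel function $f\colon X\to\mathbb T$, define a unit vector $f_{x,y}\in L^2(\nu)$ by
$$f_{x,y}(S)=f([x,y]_S).$$
By Lemma 1 and dominated convergence,
$$\lim_{N\to\infty}\frac1{2N}\int_{-N}^N\mathbb E\,e^{\mathrm it(\pi(z)-\pi(z'))}\,dt=\mathbb P(B)=0.$$
We can therefore choose $t$, depending on $\varepsilon$, so that $f=e^{\mathrm it\pi}$ satisfies
$$\mathbb E\,\Big|\int f_{x,y}\,d\nu\Big|^2=\mathbb E\,f(z)\overline{f(z')}<\varepsilon.\tag{2}$$
Fix this $f$. Note that $f\circ g=f$ on $E_g$.

### Step 2. Choosing a coordinate

The Walsh functions
$$\chi_T(S)=\prod_{i\in T}\frac{1_S(i)-\varepsilon}{\sqrt{\varepsilon(1-\varepsilon)}},\qquad T\subset I\text{ finite},$$
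form an orthonormal basis of $L^2(\nu)$. The group acts unitarily on $L^2(\nu)$ by $(gu)(S)=u(g^{-1}S)$, and $g\chi_T=\chi_{gT}$. It also acts on $\ell^1(I)$ by translation. For a unit vector $u\in L^2(\nu)$, put
$$W(u)=\sum_{T\ne\emptyset}|\langle u,\chi_T\rangle|^2\,\frac{1_T}{|T|}\in\ell^1(I)_+.$$
This definition, Parseval's identity and Cauchy–Schwarz give
$$W(gu)=gW(u),\qquad \|W(u)\|_1=1-\Big|\int u\,d\nu\Big|^2,\qquad \|W(u)-W(v)\|_1\le2\|u-v\|_2.\tag{3}$$
Define a Borel map $\rho_\varepsilon\colon X\to\ell^1(I)_+$ by
$$\rho_\varepsilon(x)=\int_XW(f_{x,y})\,d\mu(y).$$
Then $\|\rho_\varepsilon(x)\|_1\le1$, and (2) and (3) give
$$\int_X\big(1-\|\rho_\varepsilon(x)\|_1\big)\,d\mu(x)\longrightarrow0\quad\text{as }\varepsilon\to0.\tag{4}$$

**Lemma 2.** *For every $g\in G$,*
$$\int_{E_g}\|\rho_\varepsilon(gx)-g\rho_\varepsilon(x)\|_1\,d\mu(x)\longrightarrow0\quad\text{as }\varepsilon\to0.\tag{5}$$

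*Proof.* Let $h=d(g^{-1}_*\mu)/d\mu$, so that $\int\psi(y)\,d\mu(y)=\int\psi(gy)h(y)\,d\mu(y)$ for bounded Borel $\psi$. Write $u_{x,y}=(f\circ g)_{x,y}$. Since $[gx,gy]_{gS}=g[x,y]_S$, we have $f_{gx,gy}=g\,u_{x,y}$. Thus
$$g^{-1}\rho_\varepsilon(gx)-\rho_\varepsilon(x)=\int\big(W(u_{x,y})-W(f_{x,y})\big)\,d\mu(y)+\int W(u_{x,y})\,(h(y)-1)\,d\mu(y).$$

*The first term.* The functions $u_{x,y}$ and $f_{x,y}$ agree at $S$ whenever $[x,y]_S\in E_g$. By (3) and Cauchy–Schwarz, the integral over $E_g$ of the norm of the first term is at most
$$4\,\mathbb P(x\in E_g,\ z\notin E_g)^{1/2}.$$
This tends to zero by (1).

*The second term.* Let $F\subset I$ be finite. Put $h_F=\mathbb E(h\mid y_F)$ and $\tilde u_{x,y}(S)=u_{x,y}(S\setminus F)$. Since $S$ meets $F$ with probability at most $\varepsilon|F|$,
$$\|u_{x,y}-\tilde u_{x,y}\|_2\le2\sqrt{\varepsilon|F|}.$$
The vector $\tilde u_{x,y}$ does not depend on $y_F$, while $h_F-1$ depends only on $y_F$ and has mean zero. So $\int W(\tilde u_{x,y})(h_F-1)\,d\mu(y)=0$, and the second term equals
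$$\int W(u_{x,y})(h-h_F)\,d\mu(y)+\int\big(W(u_{x,y})-W(\tilde u_{x,y})\big)(h_F-1)\,d\mu(y).$$
For every $x$, its norm is at most $\|h-h_F\|_1+8\sqrt{\varepsilon|F|}$. Let $\varepsilon\to0$, and then let $F$ increase to $I$. ∎

### Step 3. Proof of (a)

We move the measures $\rho_\varepsilon(x)$ from $I$ to $G$, and then to the $\mathcal R_\pi$-class of $x$.

Choose a base point in each orbit of $I$, and let $o(i)$ be the base point of $Gi$. Let $m_i$ be the uniform probability measure on the finite set $\{k\in G:k\,o(i)=i\}$. Then $gm_i=m_{gi}$, so the maps
$$\sigma_\varepsilon(x)=\sum_{i\in I}\rho_\varepsilon(x)(i)\,m_i\in\ell^1(G)_+$$
also satisfy (4) and (5). By a diagonal argument, choose $\varepsilon_n\to0$ along which the corresponding integrands tend to zero almost everywhere, for all $g$. Write $\sigma_n=\sigma_{\varepsilon_n}$.

Enumerate $G=\{g_1,g_2,\dots\}$. For $k\in G$, let $r(x,k)$ be the first point of the list
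$$g_1k^{-1}x,\ g_2k^{-1}x,\ \dots$$
at which $\pi$ takes the value $\pi(x)$. Such a point exists because $x$ is in the list. It lies in the $\mathcal R_\pi$-class of $x$, and $r(gx,gk)=r(x,k)$ for $x\in E_g$.

Let $\lambda_n^x$ be the image of $\sigma_n(x)$ under $r(x,\cdot)$, with the missing mass $1-\|\sigma_n(x)\|_1$ added at $x$. For almost every $x\in E_g$,
$$\|\lambda_n^{gx}-\lambda_n^x\|_1\le\|\sigma_n(gx)-g\sigma_n(x)\|_1+\big(1-\|\sigma_n(gx)\|_1\big)+\big(1-\|\sigma_n(x)\|_1\big)\longrightarrow0.$$
By Fact 2, $\mathcal R_\pi$ is hyperfinite. ∎

### Step 4. (a) implies (b)

Part (a) also applies to a diffuse map $\pi\colon Y\to\{0,1\}^{\mathbb N}$ defined on a Borel subset $Y\subset X$. To see this, extend $\pi$ by the identity on $X\setminus Y$, and embed the standard Borel space $\{0,1\}^{\mathbb N}\sqcup(X\setminus Y)$ in $\mathbb R$. The extension is diffuse because $\mu$ has no atoms.

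Let $\mathcal S\subset\mathcal R$. Let $X_1,X_2,\dots$ be the atoms of the measure algebra of $\mathcal S$-invariant sets, and let $X_0$ be the rest of $X$. Repeated bisection into invariant sets of equal measure gives a diffuse $\mathcal S$-invariant map $X_0\to\{0,1\}^{\mathbb N}$. So $\mathcal S|_{X_0}$ is hyperfinite by (a).

It remains to show that if $\mathcal S$ is not strongly ergodic on an atom $Y$, then it is hyperfinite there. All such atoms can then be added to $X_0$.

Let $\Gamma$ be a countable group generating $\mathcal S|_Y$. Passing to a subsequence of a nontrivial almost invariant sequence, we obtain sets $A_n\subset Y$ such that
$$\frac{\mu(A_n)}{\mu(Y)}\to\kappa\in(0,1),\qquad \sum_n\mu(A_n\triangle\gamma A_n)<\infty\quad(\gamma\in\Gamma),$$
and such that $1_{A_n}$ converges weak\* in $L^\infty(Y)$. The limit is $\Gamma$-invariant, so by ergodicity it is the constant $\kappa$.

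Each map $\pi_k=(1_{A_n})_{n\ge k}$ is diffuse. Indeed, if $C$ is a fibre, then $\mu(C\cap A_n)\in\{0,\mu(C)\}$ for $n\ge k$, while $\mu(C\cap A_n)\to\kappa\mu(C)$. This forces $\mu(C)=0$.

By (a), the relations $\mathcal S|_Y\cap\mathcal R_{\pi_k}$ are hyperfinite. By Borel–Cantelli, they increase to $\mathcal S|_Y$. Fact 3 finishes the proof. ∎

This completes the proof of the Hasegawa–Isono–Kanda solidity theorem, including its version for generalized Bernoulli actions.

## 3. The general case

Countability of $K$ was used only in Lemma 1, to obtain (4). Finiteness of the stabilizers was used only to define the measures $m_i$.

### Arbitrary base

When $K$ is uncountable, a diffuse $\pi$ can depend on finitely many coordinates, and then Lemma 1 fails. Where this happens, we choose one of those coordinates directly.

For finite $F\subset I$, define the Borel set
$$L_F=\big\{x:\ \mu_{F^c}\{c:\pi(x_F,c)=\pi(x)\}>0\big\},$$
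and put $L=\bigcup_FL_F$. Thus $x\in L_F$ means that resampling all coordinates outside $F$ preserves $\pi(x)$ with positive probability. Since $\pi$ is diffuse, $L_\emptyset=\emptyset$.

**Outside $L$.** We claim that the event $B=\{z\notin L,\ \pi(z)=\pi(z')\}$ is null. Given $(z_F,z'_F)=(a,b)$, the function $\pi(a,\cdot)$ is diffuse on $C=\{c:(a,c)\notin L\}$. So we can choose $\phi\colon\mathbb R\to\{\pm1\}$ such that $u=1_C\cdot(\phi\circ\pi(a,\cdot))$ has mean zero. With this $u$, the rest of the proof of Lemma 1 applies word for word.

It follows that
$$\mathbb P\big(x\notin L,\ \pi(z)=\pi(z')\big)\le\mathbb P(x\notin L,\ z\in L).$$
Averaging over $t$ as before, we can choose $f=e^{\mathrm it\pi}$ so that
$$\int_{X\setminus L}\big(1-\|\rho_\varepsilon(x)\|_1\big)\,d\mu(x)=\mathbb E\big[1_{\{x\notin L\}}f(z)\overline{f(z')}\big]<\mathbb P(x\notin L,\ z\in L)+\varepsilon.$$
The right side tends to zero by (1). Lemma 2 still holds, since its proof works for every $K$ and every choice of $t$.

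**On $L$.** We use the following observation.

$(*)$ *Let $E\subset X$ be Borel. For almost every $x\in E\cap L_F$, resampling outside $F$ has positive probability of both preserving $\pi(x)$ and landing in $E$.*

To prove it, fix $a=x_F$. The function $\pi(a,\cdot)$ has countably many non-null fibres. The exceptional points lie in those intersections of these fibres with $\{c:(a,c)\in E\}$ that are null. Fubini's theorem gives $(*)$.

First apply $(*)$ with $E=L_{F'}$. For almost every $x\in L_F\cap L_{F'}$, resampling outside $F$ and then outside $F'$ preserves $\pi(x)$ with positive probability. Together, these two operations amount to resampling outside $F\cap F'$. Hence $L_F\cap L_{F'}\subset L_{F\cap F'}$ up to a null set. Almost every $x\in L$ therefore has a least finite set $F(x)$ with $x\in L_{F(x)}$, and this set is nonempty.

Next apply $(*)$ with $E=E_g$. For almost every $x\in E_g\cap L_F$, a set of $c$ of positive measure satisfies
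$$\pi\big(g(x_F,c)\big)=\pi(x_F,c)=\pi(x)=\pi(gx).$$
By nonsingularity, $g$ carries $\mu_{F^c}$ to a measure equivalent to $\mu_{(gF)^c}$. Thus $gx\in L_{gF}$. The same argument applies to $g^{-1}$, since $gE_g=E_{g^{-1}}$. So, up to null sets, $L$ is $\mathcal R_\pi$-invariant and $F(gx)=gF(x)$ on $E_g\cap L$.

Now redefine $\rho_\varepsilon(x)$, for $x\in L$, to be the uniform probability measure on $F(x)$. Then (4) and (5) hold, and Steps 3 and 4 apply.

### Amenable stabilizers

Choose $k_i\in G$ with $k_i\,o(i)=i$. For each base point $o$, choose a left Følner sequence $(\Phi_{o,n})_n$ in its stabilizer. Let $m_{i,n}$ be the uniform probability measure on $k_i\Phi_{o(i),n}$. Since $k_{gi}^{-1}gk_i$ fixes $o(i)$, we have $\|gm_{i,n}-m_{gi,n}\|_1\to0$ for all $g$ and $i$.

Using $m_{i,n}$ in place of $m_i$ in Step 3 adds at most
$$\int_X\sum_i\rho_\varepsilon(x)(i)\,\|gm_{i,n}-m_{gi,n}\|_1\,d\mu(x)$$
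to the integral in (5) for $\sigma_\varepsilon$. For fixed $\varepsilon$ and $g$, this tends to zero as $n\to\infty$, by dominated convergence. Choose $n=n(\varepsilon)$ so that it is less than $\varepsilon$ for all $g=g_j$ with $j\le1/\varepsilon$. Then $\sigma_\varepsilon$ satisfies (4) and (5), and the rest of the proof is unchanged. This proves the Theorem. ∎

## 4. Crossed products

**Corollary.** *In the setting of the Theorem, suppose that the action is essentially free, and put $M=L^\infty(X)\rtimes G$.*

*(i) For every diffuse von Neumann subalgebra $A\subset L^\infty(X)$, the algebra $A'\cap M$ is amenable.*

*(ii) If $G$ is bi-exact, then $M$ is solid: $A'\cap M$ is amenable for every diffuse von Neumann subalgebra $A\subset M$ with expectation.*

*Proof.* (i) The algebra $A$ is generated by a bounded diffuse function $\pi\colon X\to\mathbb R$. An element of $M=L(\mathcal R)$ commutes with $\pi$ exactly when, viewed as a function on $\mathcal R$, it is supported on $\mathcal R_\pi$. So $A'\cap M=L(\mathcal R_\pi)$, which is amenable by part (a) of the Theorem.

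(ii) For bi-exact groups, the implication from (i) to (ii) is known. As noted in [VV, §1], it follows from [HV, Theorem C]. We recall the deduction, which is also the one made in [HIK].

It rests on the following dichotomy for arbitrary nonsingular actions of bi-exact groups; see [Is, Theorem 6.5] for this form. Let $p\in M$ be a projection and let $N\subset pMp$ be a von Neumann subalgebra with expectation. Then either $N'\cap pMp$ is amenable, or there are projections $e\in N$ and $q\in L^\infty(X)$, a unital normal $*$-homomorphism $\theta\colon eNe\to L^\infty(X)q$, and a nonzero partial isometry $v\in eMq$ with $av=v\theta(a)$ for all $a\in eNe$.

Suppose that $P=A'\cap M$ is not amenable. Take a nonzero central projection $p\in P$ such that $Pp$ has no amenable direct summand, and apply the dichotomy to $N=Ap$. The algebra
$$D=\theta(eNe)\oplus L^\infty(X)(1-q)$$
is diffuse, so $D'\cap M$ is amenable by (i). We have $vv^*\in(eNe)'\cap eMe=Pe$ and $v^*v\in D'\cap M$, and conjugation by $v$ identifies the corresponding corners. Thus $Pe$ has a nonzero amenable corner. But $Pe$ is isomorphic to a direct summand of $Pp$, a contradiction. ∎
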